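\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\bf E}}
\newcommand\DD{{\mathcal D}}
\newcommand\FF{{\mathcal F}}
\newcommand\KK{{\mathcal K}}
\newcommand\NN{{\mathcal N}}
\newcommand\PP{{\mathcal P}}
\newcommand\WW{{\mathcal W}}
\newcommand\eps{{\varepsilon}}
\newcommand\one{{\bf 1}}
\newcommand\oml{\omega_{\rm loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal uniform spectral analysis]{Optimal uniform spectral analysis of
L\'evy Fokker-Planck equations in weighted Lebesgue \& Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

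\begin{abstract}
We study Fokker-Planck equations with an arbitrary L\'evy diffusion operator and an
arbitrary stable linear drift, in polynomially weighted $L^p$ spaces, $1\le p\le\infty$.
We compute the essential growth bound of the semigroup. It results from a competition
between compression and jumps across each invariant subspace of the drift. We then
prove that the spectral decomposition holds uniformly on bounded families of equations,
to every order that this bound allows. This gives a necessary and sufficient condition
on a family for the uniform convergence theorem of Mischler and Tristani to hold, and
the best exponent. For the harmonic confinement we also obtain matching upper and
lower bounds in weighted Sobolev spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Models and main result}
This paper is about the long time behaviour of a density $f=f(t,x)$, $x\in\R^d$,
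governed by
\begin{equation}\label{eq:FP}
\partial_t f=\Lambda_\psi f:=\DD_\psi f+\Div(Bx\,f).
\end{equation}
The real matrix $B$ is fixed, and its eigenvalues $\beta_1,\dots,\beta_d$ satisfy
$\beta:=\min\Re\beta_j>0$. By Lyapunov's theorem we may, and do, choose the Euclidean
structure so that $Bx\cdot x\ge c_0|x|^2$ with $c_0>0$. The diffusion is any L\'evy
operator
$$
\DD_\psi f=\tfrac12Q:D^2f-b\cdot\nabla f
+\int\big(f(x-z)-f(x)+\one_{|z|\le1}\,z\cdot\nabla f(x)\big)\,\nu(dz),
$$
where $b\in\R^d$, $Q$ is symmetric and nonnegative, and $\nu\ge0$ is a measure on
$\R^d\setminus\{0\}$ which integrates $1\wedge|z|^2$. We label it by its symbol
$$
\psi(\xi)=\tfrac12Q\xi\cdot\xi-ib\cdot\xi
+\int\big(1-e^{i\xi\cdot z}+i\xi\cdot z\,\one_{|z|\le1}\big)\,\nu(dz).
$$
With $\hat f(\xi)=\int e^{i\xi\cdot x}f$, the semigroup of \eqref{eq:FP} is
\begin{equation}\label{eq:S}
S_\psi(t)f=\mu_t*T(t)f,\qquad
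\hat\mu_t(\xi)=\exp\Big(-\int_0^t\psi(e^{-sB^*}\xi)\,ds\Big),
\end{equation}
where $T(t)$ is the push-forward by $e^{-tB}$, so that
$T(t)f(x)=e^{t\tr B}f(e^{tB}x)$. It preserves the sign and the mass
$\langle f\rangle:=\int f$.

Mischler and Tristani \cite{MT} considered $B=I$ and three families of symbols, which
link the discrete diffusion $\eps^{-2}(k_\eps*f-f)$ to the Laplacian, the fractional
Laplacian to the Laplacian, and a truncated fractional Laplacian to the full one. For
suitable $r$, they proved that solutions converge to equilibrium in
$L^1_r=L^1(\langle x\rangle^r)$ at some exponential rate, uniformly for $\eps$ small.
Their kernel $k$ is symmetric, belongs to $W^{2,1}$, is bounded below near the origin
and has many moments. By means of Harris's theorem, Ca\~nizo and Tassi \cite{CT}
obtained a uniform rate in weighted $L^1$ spaces for $\eps\le1$ and $k\in L^q$, $q>1$,
with a moment of order larger than $2$. Tassi \cite{Ta} did the same for heavy-tailed
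kernels.

We determine exactly which families have such a uniform estimate, in which spaces
$X:=L^p_r$, and with which exponent. Let $1\le p\le\infty$ and $1/p+1/p'=1$. Two
numbers are involved. The first is the growth rate of the transport at spatial infinity,
and we assume throughout that it is negative:
\begin{equation}\label{eq:ominf}
\omega_\infty:=\frac{\tr B}{p'}-r\beta<0 .
\end{equation}
For $B=I$ this means $r>d/p'$. The second is
\begin{equation}\label{eq:omloc}
\oml(\psi):=\sup_V\Big\{\frac{\tr B-\tr(B|_V)}{p'}-\nu(\R^d\setminus V)\Big\}
\in[-\infty,\infty),
\end{equation}
where $V$ runs over the linear subspaces such that
$$
V\neq\R^d,\qquad BV\subset V,\qquad \Ran Q\subset V,
$$
and $\sup\emptyset=-\infty$. The first term in \eqref{eq:omloc} is the rate at which
the drift raises the $L^p$ norm of a thin layer around $V$. The second is the rate at
which jumps empty that layer.

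Let $K$ be the closed unit ball. We measure the size of a symbol by
$$
\NN(\psi):=|b|+|Q|+\int1\wedge|z|^2\,d\nu+\|\bar\nu*\one_K\|_X,\qquad
\bar\nu:=\int_0^1T(s)(\one_{|z|>1}\nu)\,ds .
$$
The last term is controlled by $\int_{|z|>1}|z|^rd\nu$, and also by
$\|\one_{|z|>1}\nu\|_X$ if $\nu$ has a density. A family $\FF$ of symbols is
\emph{bounded} if $\sup_\FF\NN<\infty$. We write $\overline\FF$ for its closure under
locally uniform convergence.

\begin{theo}[first order version]\label{theo:main}
For any nonempty family $\FF$ of symbols, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] There are $a<0$, $C\ge1$ and functions $G_\psi\in X$ such that
\begin{equation}\label{eq:main}
\|S_\psi(t)f-G_\psi\langle f\rangle\|_X\le Ce^{at}\|f\|_X,\qquad
\forall\,\psi\in\FF,\ f\in X,\ t\ge0.
\end{equation}
\item[(ii)] $\FF$ is bounded and $\oml(\psi)<0$ for every $\psi\in\overline\FF$.
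\end{enumerate}
In that case $G_\psi\ge0$ is the only steady state of unit mass in $X$, and the
infimum of the exponents $a$ for which \eqref{eq:main} holds with some $C$ is
$$
\max\Big\{-\beta,\ \omega_\infty,\ \sup_{\psi\in\overline\FF}\oml(\psi)\Big\}.
$$
\end{theo}

Applying \eqref{eq:main} to $f-G_\psi\langle f\rangle$ gives the estimate in the form
used in \cite{MT}. The full statement is Theorem~\ref{theo:spec}. It identifies
$\max\{\omega_\infty,\oml\}$ as the essential growth bound and gives a uniform
expansion along all the eigenvalues to the right of it. For $B=I$,
Theorem~\ref{theo:sob} covers the spaces $W^{s,p}_r$, and it gives the decay up to a
constant factor when the local exponent is not the dominant one.

The results of \cite{MT,CT,Ta} do not identify the rate. Some pieces of the spectral
picture were known in other settings. Gallay and Wayne \cite{GW} found the threshold
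$\omega_\infty$ for the Laplacian with a scalar drift and $p=2$. In the Lebesgue spaces
of the invariant measure, the eigenvalues $-\sum n_j\beta_j$ were found by Metafune,
Pallara and Priola \cite{MPP} for diffusions and by Sarkar \cite{Sar} for L\'evy
operators. St\"urzer and Arnold \cite{SA} treated convolution perturbations of the
classical operator in exponentially weighted $L^2$ spaces. In dimension one, it goes
back to Sato and Yamazato \cite{SY} that the mass of $\nu$ governs the smoothness of
the steady state.

\subsection{Method of proof}
As in \cite{MT}, we separate a regularizing part from a decaying part and conclude by
perturbation. However, we split the kernel $\mu_t$ and not the generator.

The measure $\mu_t$ is the law of a stochastic integral. Moving the times of the jumps
moves this integral in a set of directions which is encoded by a random matrix
$\Gamma_t$. Where $\Gamma_t$ is invertible, an integration by parts gives a $BV$ bound.
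This bound needs no regularity of $\nu$ and survives diffusion limits. Differentiation
with respect to jump times is a known device: see Carlen and Pardoux \cite{CP}, Kulik
\cite{Ku}, who uses it to get convergence in variation, and \cite{BK,Si} for the
absolute continuity of $\mu_t$.

The main point is the $L^p$ estimate of the part of $\mu_t$ where $\Gamma_t$ is
singular (Lemma~\ref{lem:sing}). We follow the subspace spanned by the successive jumps
as it moves in the Grassmannian. Up to a small error it has only polynomially many
possible histories, and each of them contributes at most $e^{(\oml+o(1))t}$.

This bounds the essential spectrum, and the eigenvalues are then read off from the
Fourier transform. Finally, if $\psi_n\to\psi$, the same splitting shows that
$S_{\psi_n}(t)-S_\psi(t)$ is asymptotically no larger than the decaying part, once the
large jumps have been factored out. Uniformity follows by compactness.

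\subsection{Comments and possible extensions}
~\\
\noindent{\sl Questions raised in \cite{MT}.}
It is suggested there that singular kernels such as $(\delta_{-1}+\delta_1)/2$ should
be admissible and that every $a>-1$ should be reached. By Theorem~\ref{theo:models},
singular kernels are admissible in all the spaces $W^{s,p}_r$, and for small $\eps_0$
every $a>-1$ is reached if and only if $r\ge1+d/p'$.

\medskip\noindent{\sl Role of the subspaces.}
For $p=1$ only maximal subspaces matter in \eqref{eq:omloc}. This is false for $p>1$.
Take $d=3$, $B=I$ and $\nu=\lambda_1\delta_{e_1}+\lambda_2k$, with $k$ a compactly
supported probability density. If $\lambda_1>1/p'>0$, the only maximizer is the line
$\R e_1$, and $\oml=2/p'-\lambda_2$.

\medskip\noindent{\sl Role of the closure.}
For $B=I$ and such a $k$, the symbols $\eps|\xi|^2+\lambda(1-\hat k)$, $0<\eps\le1$,
all have $\oml=-\infty$. Yet \eqref{eq:main} holds for this family only if
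$\lambda>d/p'$.

\medskip\noindent{\sl Kinetic models.}
Taking $x=(y,v)\in\R^{2n}$ and $B(y,v)=(-v,y+\gamma v)$, $\gamma>0$, gives the kinetic
Fokker-Planck equation in a harmonic potential. For the diffusion
$\eps^{-2}(k_\eps*_vf-f)$, with $k$ a probability density, one finds
$\oml=n\gamma/p'-\eps^{-2}$, because no proper invariant subspace contains all the
velocity directions.

\medskip\noindent{\sl Limitations.}
Condition \eqref{eq:ominf} is necessary for \eqref{eq:main}, since the first case in
the proof of Lemma~\ref{lem:low} does not use it. Our exponents are explicit, but the
constant $C$ comes from compactness, unlike in \cite{CT,Ta}. When $\oml$ is the
dominant exponent we do not determine the subexponential correction. Nonlinear and
discrete confinements are not considered.

\subsection{Outline of the paper}
Section~\ref{sec:gen} contains the spectral analysis for general $B$ and the proof of
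Theorem~\ref{theo:main}. Section~\ref{sec:harm} sharpens the result when $B=I$.
Section~\ref{sec:models} applies it to the three regimes of \cite{MT}.

\subsection{Notations}
Functions are complex valued. We set $m(x):=\langle x\rangle^r=(1+|x|^2)^{r/2}$,
$\|f\|_{L^p_r}:=\|mf\|_{L^p}$,
$\|f\|_{W^{s,p}_r}:=\sum_{|\gamma|\le s}\|\partial^\gamma f\|_{L^p_r}$ and
$\langle f,\varphi\rangle:=\int f\varphi$. An operator norm without subscript is taken
in $X$, and $\rho*$ is the convolution by $\rho$. We let
$$
r_*:=r-d/p',\qquad \omega(\psi):=\max\{\omega_\infty,\oml(\psi)\}.
$$
Since $\tr B\ge d\beta$, we have $-\beta r_*\le\omega_\infty<0$. In particular
$r_*>0$, and $X\subset L^1_q$ for $0\le q<r_*$. For a measure $\rho\ge0$ we put
$[\rho]:=\|\rho*\one_K\|_X$, so that
\begin{equation}\label{eq:mom}
\int\langle x\rangle^qd\rho\le C_q[\rho]\quad(q<r_*),\qquad [\rho]\le C\int m\,d\rho .
\end{equation}
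The operator $\Lambda_\psi$ is understood as the part in $X$ of the generator of
$S_\psi$ in $L^1$, and $\Sigma(\Lambda_\psi)$ is its spectrum in $X$. We write
$\tau_h$ for the translation by $h$, and $u\approx v$ when $u/v$ lies between two
positive constants. Standard facts on L\'evy processes are taken from \cite{Sato}.

\section{L\'evy Fokker-Planck equations with linear confinement}\label{sec:gen}

Choose complex linear coordinates $y_1,\dots,y_d$ such that $y_j$ is a generalized
eigenvector of $Bx\cdot\nabla$ for the eigenvalue $\beta_j$. For $n\in\N^d$, the
monomial $y^n$ is a generalized eigenvector of $-Bx\cdot\nabla$ for the eigenvalue
$\lambda_n:=-\sum n_j\beta_j$. For $a>\omega_\infty$ we define
$$
\PP_a:={\rm span}\{y^n;\ \Re\lambda_n\ge a\},\qquad
X_a:=\{f\in X;\ \langle f,P\rangle=0\ \ \forall\,P\in\PP_a\}.
$$
The elements of $\PP_a$ have degree at most $-a/\beta<r_*$, so $X_a$ is closed and has
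finite codimension. It does not depend on $\psi$. In this section we prove the following
theorem.

\begin{theo}\label{theo:spec}
{\rm(1)} A family $\FF$ is bounded if and only if $\sup_\FF\|S_\psi(1)\|<\infty$. In
that case $\overline\FF$ is a compact and bounded family.

{\rm(2)} Let $\FF$ be bounded. The supremum $\omega^*:=\sup_{\overline\FF}\omega$ is
attained. For any $a>\omega^*$ there are $a'<a$, $C\ge1$ and projectors $\Pi_{\psi,a}$
with kernel $X_a$, commuting with $S_\psi$, such that
$$
\|\Pi_{\psi,a}\|\le C,\qquad \|S_\psi(t)(I-\Pi_{\psi,a})\|\le Ce^{a't},\qquad
\forall\,\psi\in\overline\FF,\ t\ge0 .
$$
The set $\Sigma(\Lambda_\psi)\cap\{\Re z\ge a\}$ consists of the eigenvalues
$\lambda_n$, $\Re\lambda_n\ge a$, listed with their algebraic multiplicities, and the
range of $\Pi_{\psi,a}$ is the sum of their generalized eigenspaces.

{\rm(3)} If $\NN(\psi)<\infty$, the whole line $\Re z=\omega(\psi)$ lies in
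$\Sigma(\Lambda_\psi)$, and there is $c>0$ such that
\begin{equation}\label{eq:esslow}
\|S_\psi(t)-\KK\|\ge c\,e^{\omega(\psi)t}
\quad\text{for all $t\ge0$ and all compact operators $\KK$.}
\end{equation}
\end{theo}

\subsection{Uniform boundedness and removal of the large jumps}
Let $w(t):=e^{t\tr B/p'}\|e^{-tB}\|^r$, so that $w(t)\le C_ae^{at}$ for every
$a>\omega_\infty$. A change of variables gives
\begin{equation}\label{eq:T}
\big\||x|^r\,T(t)f\big\|_{L^p}\le w(t)\|f\|_X .
\end{equation}

\begin{lem}\label{lem:conv}
For any finite measure $\rho\ge0$ and any $t\ge0$,
$$
\|\rho*T(t)\|\le C\,w(t)\langle\rho\rangle+C\,\|\rho*T(t)\one_K\|_X .
$$
In particular $\|\rho*\|\le C[\rho]$.
\end{lem}

\begin{proof}
Tile $\R^d$ by cubes $C_n$ of diameter $1$. If $g$ is supported in one cube, the
supports of the functions $(\one_{C_n}\rho)*g$ have bounded overlap. Since
$\rho*\one_K\ge\rho(C_n)$ on $C_n$, we get
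$$
\|\rho*g\|_{L^p}\le C\|(\rho(C_n))_n\|_{\ell^p}\|g\|_{L^p}
\le C\|\rho*\one_K\|_{L^p}\|g\|_{L^p}.
$$
Because $r>d/p'$, we have $\sum_n\|\one_{C_n}f\|_{L^p}\le C\|f\|_X$. This proves
\begin{equation}\label{eq:amalg}
\|\rho*T(t)f\|_{L^p}\le C\|\rho*T(t)\one_K\|_{L^p}\|f\|_X
\end{equation}
for $t=0$. The general case follows with the same constant, since $T(t)$ is invertible,
preserves convolutions and is a multiple of an isometry of $L^p$. Next, the inequality
$m(x+y)\le C(m(x)+|y|^r)$ gives
$$
m\,|\rho*T(t)f|\le C\,\rho*\big(|x|^rT(t)|f|\big)+C\,(m\rho)*T(t)|f| .
$$
We apply \eqref{eq:T} to the first term and \eqref{eq:amalg} to the second. As
$T(t)\one_K$ is supported in $K$, we have
$(m\rho)*T(t)\one_K\le Cm\,(\rho*T(t)\one_K)$, and the result follows.
\end{proof}

For $R\ge2$, fix a continuous $\zeta_R$ with
$\one_{|z|\le R/2}\le\zeta_R\le\one_{|z|\le R}$, and let $\psi^R$ be the symbol of
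$(b,Q,\zeta_R\nu)$. The map $\psi\mapsto\psi^R$ is continuous. Indeed, if
$\psi_n\to\psi$, then $\int Fd\nu_n\to\int Fd\nu$ for every bounded continuous $F$
vanishing near $0$ \cite[Theorem~8.7]{Sato}. By \eqref{eq:mom},
\begin{equation}\label{eq:numom}
\int_{|z|>1}|z|^qd\nu\le C_q\,\NN(\psi),\qquad 0<q<r_*,
\end{equation}
and therefore
\begin{equation}\label{eq:omR}
\oml(\psi^R)\le\oml(\psi)+C_q\,\NN(\psi)R^{-q}.
\end{equation}

\begin{lem}\label{lem:trunc}
If $\NN(\psi)\le N$, there are probability measures $\pi_t$ such that, for all $t\ge0$,
$$
S_\psi(t)=\pi_t*S_{\psi^R}(t),\qquad \|\pi_t*\|\le C_N,\qquad
\int e^{|x|}d\mu_t^R\le C_{N,R},
$$
where $\mu^R_t$ is the kernel associated with $\psi^R$. In particular
$\|S_\psi(t)\|\le C_N$ for $t\le1$.
\end{lem}

\begin{proof}
By \eqref{eq:S}, the factorization holds with $\pi_t$ the compound Poisson law of
intensity
$$
n:=\int_0^tT(s)\big((1-\zeta_R)\nu\big)\,ds\le\sum_{j\ge0}T(j)\bar\nu .
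$$
Write $\pi_t=\pi'*\pi''$, according to $n'=\one_{|x|\le2}\,n$ and
$n''=\one_{|x|>2}\,n$.

Since $\|e^{-sB}\|\le e^{-c_0s}$, we have $\int|x|\,dn'\le2c_0^{-1}\nu(|z|>1)$. Hence
$\int e^{|x|}d\pi'\le\exp\int(e^{|x|}-1)\,dn'\le C_N$, and $\|\pi'*\|\le C_N$.

Let $\rho_j:=\one_{|x|>2}T(j)\bar\nu$. The function $T(j)\one_K$ has mass $|K|$ and is
supported in $K$, so that $|K|\one_K\le T(j)\one_K*\one_{2K}$. Using \eqref{eq:T},
$$
[\rho_j]\le C\|\rho_j*T(j)\one_K\|_X
\le C\|\one_{|x|>1}T(j)(\bar\nu*\one_K)\|_X\le Cw(j)[\bar\nu].
$$
These bounds are summable by \eqref{eq:ominf}. The exponential series then gives
$\|\pi''*\|\le\exp(C[n''])\le C_N$.

Finally $\psi^R$ is entire, and $|\psi^R(-i\xi)|\le C_{N,R}|\xi|$ for real $\xi$ with
$|\xi|\le\sqrt d$. For such $\xi$ we get
$\log\int e^{\xi\cdot x}d\mu^R_t\le C\int_0^t|e^{-sB^*}\xi|\,ds\le C$, and we sum over
$\xi\in\{\pm1\}^d$.
\end{proof}

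\begin{proof}[Proof of part (1) of Theorem~\ref{theo:spec}]
One implication is contained in Lemma~\ref{lem:trunc}. Assume conversely that
$\|S_\psi(1)\|\le C$ on $\FF$. Testing on $T(-1)\one_K$ gives $[\mu_1]\le C$. By
\eqref{eq:mom} the measures $\mu_1$ are tight, so there is $\delta>0$, independent of
$\psi$, such that
$$
\Big|\int_0^1\psi(e^{-sB^*}\xi)\,ds\Big|\le1\qquad\text{for }|\xi|\le\delta .
$$
Integrating the real part in $\xi$ bounds the integral of $\Re\psi\ge0$ over a fixed
ball, and hence $|Q|+\int1\wedge|z|^2d\nu$. The imaginary part then bounds
$B^{-1}(I-e^{-B})b$, and hence $b$. The kernel $\mu'_1$ associated with
$(b,Q,\one_{|z|\le1}\nu)$ therefore gives mass at least $1/2$ to a fixed ball. Since
$\mu_1\ge e^{-\nu(|z|>1)}\mu_1'*\bar\nu$, we obtain $[\bar\nu]\le C[\mu_1]\le C$.

A bounded family is locally equicontinuous by \eqref{eq:numom}, and locally uniform
limits of symbols are symbols. Thus $\overline\FF$ is compact. If $\psi_n\to\psi$, the
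kernels converge weakly, so that $S_{\psi_n}(t)f\to S_\psi(t)f$ in $L^1$ and
\begin{equation}\label{eq:fatou}
\|S_\psi(t)f\|_X\le\liminf_n\|S_{\psi_n}(t)f\|_X .
\end{equation}
Hence $\overline\FF$ is bounded.
\end{proof}

\subsection{Splitting of the kernel}
In this subsection and the next two, all L\'evy measures are supported in
$\{|z|\le R\}$. Let $L$ be the L\'evy process with
$\E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$, let $L^c$ be its Brownian part, and let
$(s_i,z_i)$ be the times and values of its jumps before time $t$. Then $\mu_t$ is the
law of
$$
Z_t:=\int_0^te^{-sB}dL_s .
$$
With $h(s):=s(t-s)$ and $A_s:=Be^{-sB}$, we define
$$
\Gamma_t:=\Gamma_t^c+\sum_ih(s_i)\,A_{s_i}z_i\otimes A_{s_i}z_i,\qquad
\Gamma^c_t:=\int_0^th(s)A_sQA_s^*\,ds .
$$
If $V_0$ denotes the smallest $B$-invariant subspace containing $\Ran Q$, then almost
surely
\begin{equation}\label{eq:range}
\Ran\Gamma_t=V_0+{\rm span}\{A_{s_i}z_i\}.
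\end{equation}
Given a $C^1$ function $\chi$ with values in $[0,1]$ and compact support in the open
cone of positive definite matrices, we split
$$
\mu_t=g_t+\rho_t,\qquad g_t:=\E[\chi(\Gamma_t)\,\delta_{Z_t}].
$$
As $\chi$ increases to $1$ on that cone, $\rho_t$ decreases to
$$
\sigma_t:=\E[\one_{\det\Gamma_t=0}\,\delta_{Z_t}].
$$

\subsection{Uniform regularity and convergence of $g_t$}

\begin{lem}\label{lem:reg}
Fix $t>0$ and $\chi$. Then $g_t\in L^1_r$. If $\psi_n\to\psi$ with $\NN(\psi_n)$
bounded, the corresponding functions $g_t^n$ converge to $g_t$ in $L^1_r$.
\end{lem}

\begin{proof}
{\sl Step 1. The law of $(Z_t,\Gamma_t)$ is continuous in $\psi$.}
For $\xi\in\R^d$ and $H$ a symmetric matrix, the L\'evy-It\^o decomposition gives
$$
\E\,e^{i\xi\cdot Z_t+i\tr(H\Gamma_t)}=\exp\int_0^t(\DD_\psi^*F_s)(0)\,ds,\qquad
F_s(z):=e^{i\xi\cdot e^{-sB}z+ih(s)HA_sz\cdot A_sz},
$$
where $\DD_\psi^*$ is the generator of $L$. We may multiply $F_s$ by a smooth cutoff
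equal to $1$ on $\{|z|\le R\}$. Then $(\DD_\psi^*F_s)(0)$ is the integral of $\psi$
against a Schwartz function, with bounds uniform in $s$. Since
$|\psi_n(\xi)|\le C\langle\xi\rangle^2$, dominated convergence applies.

\smallskip\noindent{\sl Step 2. A $BV$ bound.}
We claim that for $\varphi\in C^1_c(\R^d)$ and $|e|=1$,
\begin{equation}\label{eq:BV}
\big|\E[\chi(\Gamma_t)\,e\cdot\nabla\varphi(Z_t)]\big|\le C\|\varphi\|_{L^\infty},
\end{equation}
where $C$ depends only on $B$, $t$, $\chi$, $R$ and a bound on $|Q|+\int|z|^2d\nu$.
By Step~1 we may assume that $\nu$ is finite. Given the number of jumps and their values
$z_i$, listed in random order, the times $s_i$ are independent and uniform on $(0,t)$,
and $\partial_{s_i}Z_t=-A_{s_i}z_i$. With $U:=\chi(\Gamma_t)\Gamma_t^{-1}e$, we have
$$
\chi(\Gamma_t)\,e\cdot\nabla\varphi(Z_t)=\nabla\varphi(Z_t)\cdot\Gamma^c_tU
-\sum_ih(s_i)(A_{s_i}z_i\cdot U)\,\partial_{s_i}[\varphi(Z_t)].
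$$
In the sum we integrate by parts in $s_i$. There are no boundary terms, because
$h(0)=h(t)=0$. In the first term we use the Gaussian integration by parts formula,
noticing that $U$ is independent of $L^c$ and that
$\Gamma_t^c=\int_0^te^{-sB}Q\,(hA^*)'(s)\,ds$. The expectation in \eqref{eq:BV} is thus
equal to
$$
\E\Big[\varphi(Z_t)\Big(M\cdot U+\sum_ih(s_i)A_{s_i}z_i\cdot\partial_{s_i}U\Big)\Big],
$$
where
$$
M:=\int_0^t(hA)'(s)\,dL^c_s+\sum_i(hA)'(s_i)z_i .
$$
As $\int_0^t(hA)'=0$, the vector $M$ is centered and
$\E|M|^2\le C(|Q|+\int|z|^2d\nu)$. Moreover $|U|\le C$,
$|\partial_{s_i}U|\le C|z_i|^2$ and $\E\sum|z_i|^3\le tR\int|z|^2d\nu$. This proves
\eqref{eq:BV}.

The measures $g_t^n$ and $g_t$ are therefore functions, bounded in $BV(\R^d)$. They
have bounded exponential moments by Lemma~\ref{lem:trunc}, so they form a relatively
compact subset of $L^1_r$. Step~1 identifies the limit.
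\end{proof}

\subsection{Decay properties of $\sigma_t$}
For a subspace $W$, let $P^\perp_W$ be the orthogonal projector onto $W^\perp$, and let
$\ell(W):=\tr(P_W^\perp B)$. Since $Bx\cdot x\ge0$, the function $\ell$ is
nonincreasing for inclusion and $0\le\ell\le\tr B$. If $V$ is invariant, then
$\ell(V)=\tr B-\tr(B|_V)$. Let $\WW$ be the set of subspaces $W$ with
$V_0\subset W\neq\R^d$. It is compact and stable under $W\mapsto e^{sB}W$.

\begin{lem}\label{lem:net}
For any $\delta\in(0,1)$ there is $C$ with the following property. For every $t\ge1$
there is a set $\WW_t\subset\WW$ with at most $Ct^C$ elements, such that any $W\in\WW$
is \emph{shadowed} by some $W^*\in\WW_t$, in the sense that
$$
\|P^\perp_{e^{sB}W}-P^\perp_{e^{sB}W^*}\|\le\delta,\qquad\forall\,s\in[0,t].
$$
\end{lem}

\begin{proof}
We treat each dimension $k\ge1$ separately and represent $W$ by a unit vector
$v\in\bigwedge^k\R^d$. Then $e^{sB}W$ is represented by $e^{sA}v$, for a fixed linear
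map $A$. It is enough to ensure that $|e^{sA}(v-v^*)|\le\delta'|e^{sA}v|$ on $[0,t]$,
for some $\delta'=\delta'(\delta)$. Write $A=D+N$, with $D$ diagonalizable over
$\mathbb C$, $N$ nilpotent and $DN=ND$. Since $\|e^{\pm sN}\|\le Ct^C$, it suffices that
\begin{equation}\label{eq:diag}
|e^{sD}(v-v^*)|\le C\epsilon\,|e^{sD}v|\quad\text{on }[0,t],\qquad
\epsilon:=c\,t^{-C'},
\end{equation}
with $c$ small and $C'$ large. Let $v_i$ be the coordinates in an eigenbasis of $D$,
and let $C_0$ be the spectral radius of $D$. Then \eqref{eq:diag} holds as soon as, for
each $i$,
$$
|v_i|,|v_i^*|\le\epsilon e^{-2C_0t}\qquad\text{or}\qquad|v_i-v_i^*|\le\epsilon|v_i|.
$$
Cutting the range of $\log v_i$ into small squares, we split the range of each $v_i$
into at most $C\epsilon^{-2}(t+|\log\epsilon|)$ cells, on each of which one of these two
conditions holds. We pick one element of $\WW$ in every product of cells that contains
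one.
\end{proof}

We shall use the following theorem of Khovanskii \cite[\S1.4]{Kh}. {\it Consider $d$
real equations in $u\in\R^d$, each a polynomial of degree at most $D$ in $u$ and in the
functions $e^{a_i\cdot u}$, $\cos(b_i\cdot u)$, $\sin(b_i\cdot u)$, $1\le i\le J$. The
number of solutions with nonzero Jacobian in the region
$\{|b_i\cdot u|<\pi/2\ \forall\, i\}$ is bounded in terms of $d$, $D$ and $J$ only.}

\begin{lem}\label{lem:sing}
For any $a>\oml(\psi)$ there is $C$ such that
$$
\|\sigma_t*T(t)\one_K\|_X\le Ce^{at}\qquad\text{for all integers }t\ge1.
$$
\end{lem}

\begin{proof}
If $V_0=\R^d$ then $\sigma_t=0$, so we assume $\WW\ne\emptyset$. Fix
$a'\in(\oml(\psi),a)$.

\smallskip\noindent{\sl Step 1. From invariant subspaces to all subspaces.}
We show that for some $\eta>0$ and all $W\in\WW$,
\begin{equation}\label{eq:Phi}
\Phi_\eta(W):=\int_0^1\Big(\frac{\ell(e^{sB}W)}{p'}
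-\nu\big\{z;\ |P^\perp_{e^{sB}W}Bz|>2\eta\big\}\Big)ds<a'.
\end{equation}
Given $W$, the subspace $V:=\bigcap_{s\in\R}e^{sB}W$ is invariant and belongs to $\WW$,
and $\ell(e^{sB}W)\le\ell(V)$. If $z\notin V$, then $Bz\notin V$, and by analyticity
$Bz\in e^{sB}W$ for only finitely many $s\in[0,1]$. Hence, as $\eta\downarrow0$,
$\Phi_\eta(W)$ decreases to a limit which is at most
$\ell(V)/p'-\nu(\R^d\setminus V)<a'$. By Fatou's lemma each $\Phi_\eta$ is upper
semicontinuous. The open sets $\{\Phi_\eta<a'\}$ increase and cover the compact set
$\WW$, and \eqref{eq:Phi} follows.

We fix this $\eta$, and then $\delta\in(0,1/2)$ such that
\begin{equation}\label{eq:delta}
\delta\|B\|R\le\eta,\qquad a'+d\|B\|\delta<a .
\end{equation}
The constants below may depend on $\psi$, $\eta$ and $\delta$, but not on $t$.

\smallskip\noindent{\sl Step 2. Chains of jumps and their types.}
Let ${\bf N}$ be the Poisson process of the jumps $(s,z)$ with $s<t$ and $|Bz|>\eta$.
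It has finite intensity $ds\,\nu_\eta(dz)$, where $\nu_\eta:=\one_{|Bz|>\eta}\,\nu$.
To a sequence $(s_j,z_j)_{1\le j\le k}$, $k\ge0$, with $|z_j|\le R$ and
$0=:s_0<s_1<\dots<s_k<s_{k+1}:=t$, we associate
$$
W_0:=V_0,\qquad W_j:=W_{j-1}+\R A_{s_j}z_j .
$$
We call the sequence a \emph{chain} if $W_k\ne\R^d$ and
\begin{equation}\label{eq:chain}
|P^\perp_{e^{s_jB}W_{j-1}}Bz_j|>\eta,\qquad1\le j\le k.
\end{equation}
The dimension of $W_j$ then grows by one at each step, so $k<d$. Read the points of
${\bf N}$ chronologically, and keep each one that satisfies \eqref{eq:chain} with
respect to those already kept. On the event $\{\det\Gamma_t=0\}$ this produces a chain,
by \eqref{eq:range}, and
\begin{equation}\label{eq:avoid}
|P^\perp_{e^{sB}W_j}Bz|\le\eta\quad\text{for all }(s,z)\in{\bf N}
\text{ with }s_j<s<s_{j+1},\quad 0\le j\le k.
\end{equation}

A \emph{type} $\theta$ consists of an integer $k<d$, of integers
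$0\le n_1\le\dots\le n_k<t$, and of subspaces $W_0^*,\dots,W_k^*\in\WW_t$. There are at
most $Ct^C$ types. Let $\mathcal C_\theta$ be the set of chains of length $k$ such that
$\lfloor s_j\rfloor=n_j$ for $1\le j\le k$ and $W_j^*$ shadows $W_j$ for $0\le j\le k$.
Every chain belongs to some $\mathcal C_\theta$, and we discard the types for which
$\mathcal C_\theta$ is empty.

Put $n_0:=-1$, $n_{k+1}:=t$ and $I_j:=\{s;\ n_j+1<s<n_{j+1}\}$. These possibly empty
intervals have integer endpoints and total length at least $t-k$. For a chain in
$\mathcal C_\theta$ we have $I_j\subset(s_j,s_{j+1})$. Define
$$
F_\theta:=\bigcup_{j=0}^k\big\{(s,z);\ s\in I_j,\ |P^\perp_{e^{sB}W_j^*}Bz|>2\eta\big\},
\qquad
\ell_\theta:=\sum_{j=0}^k\int_{I_j}\ell(e^{sB}W_j^*)\,ds,
$$
and let $|F_\theta|$ be the $ds\,\nu(dz)$ measure of $F_\theta$. Applying
\eqref{eq:Phi} on each unit interval of each $I_j$, we get
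\begin{equation}\label{eq:balance}
\ell_\theta/p'-|F_\theta|\le a't+C.
\end{equation}

If the selected chain lies in $\mathcal C_\theta$, then ${\bf N}$ has no point in
$F_\theta$, by \eqref{eq:avoid} and \eqref{eq:delta}. Therefore
$$
\sigma_t\le\sum_\theta\E\Big[\sum_{{\bf c}\subset{\bf N},\ {\bf c}\in\mathcal C_\theta}
\one_{{\bf N}\cap F_\theta=\emptyset}\ \delta_{Z_t}\Big].
$$
The multivariate Mecke formula \cite[Theorem~4.4]{LP} says that the expectation of a
sum over $k$-tuples of distinct points of ${\bf N}$ is obtained by adding $k$
deterministic points to ${\bf N}$ and integrating them against the intensity. Since
$F_\theta$ does not depend on the chain, it gives
\begin{equation}\label{eq:mecke}
\sigma_t\le\sum_\theta e^{-|F_\theta|}\,\mu_\theta*\gamma_t*\kappa_\theta .
\end{equation}
Here $\gamma_t$ is the law of $Z^c_t:=\int_0^te^{-sB}dL^c_s$, the measure $\mu_\theta$
is the law of $Z_t-Z_t^c$ given ${\bf N}\cap F_\theta=\emptyset$, and $\kappa_\theta$
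is the image of $\one_{\mathcal C_\theta}\prod_jds_j\,\nu_\eta(dz_j)$ under
$\sum_je^{-s_jB}z_j$ (with $\kappa_\theta=\delta_0$ if $k=0$).

The measure $\kappa_\theta$ has mass at most $\langle\nu_\eta\rangle^k$ and is
supported in $\{|x|\le dR\}$. We also have $\int m\,d\mu_\theta\le C$. Indeed, the
conditioning only removes $F_\theta$ from the intensity of ${\bf N}$, so that the size
of the contribution of ${\bf N}$ is stochastically dominated by
$R\sum_{(s,z)\in{\bf N}}e^{-c_0s}$. This variable has bounded moments, and so has the
rest of $Z_t-Z^c_t$, by Lemma~\ref{lem:trunc}. Thus
\begin{equation}\label{eq:sumtheta}
\|\sigma_t*T(t)\one_K\|_X\le C\sum_\theta e^{-|F_\theta|}\|u_\theta\|_{L^p},\qquad
u_\theta:=(m\gamma_t)*\kappa_\theta*T(t)\one_K .
\end{equation}
For $t\ge1$, the centered Gaussian $\gamma_t$ lives on $V_0$, and its covariance is
bounded above and below there. So $m\gamma_t$ has bounded mass and a bounded density
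with respect to the Lebesgue measure of $V_0$. In particular $\|u_\theta\|_{L^1}\le C$.

\smallskip\noindent{\sl Step 3. The $L^\infty$ bound.}
We prove that
\begin{equation}\label{eq:Linf}
\|u_\theta\|_{L^\infty}\le C\exp(\ell_\theta+d\|B\|\delta t).
\end{equation}
Let $E:=(e^{tB}W_k^*)^\perp$. The measure $T(t)\one_K\,dx$ is dominated by the image of
$\one_{|y'|\le1}dy'dy$ on $E^\perp\times E$ under $e^{-tB}(y'+y)$. We freeze $y'$ and
$z_1,\dots,z_k$, which range over sets of bounded measure, and consider
$$
\Psi(v,s,y):=v+\sum_{j=1}^ke^{-s_jB}z_j+e^{-tB}(y'+y)
$$
on the set of $(v,s,y)\in V_0\times\R^k\times E$ such that
$(s_j,z_j)_j\in\mathcal C_\theta$. The space $V_0\times\R^k\times E$ has dimension $d$.
It suffices to bound the density of the image of the Lebesgue measure under $\Psi$ by
the right-hand side of \eqref{eq:Linf}.

Let $\Omega_0$ be the wedge product of an orthonormal basis of $V_0$, and let
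$\Omega_j:=\Omega_{j-1}\wedge A_{s_j}z_j$. Liouville's formula and \eqref{eq:chain} give
$$
\frac d{ds}\log|e^{sB}\Omega_j|=\tr B-\ell(e^{sB}W_j),\qquad
|e^{s_jB}\Omega_j|\ge\eta\,|e^{s_jB}\Omega_{j-1}| .
$$
Moreover $|P^\perp_{e^{tB}W_k}y|\ge|y|/2$ for $y\in E$, by shadowing. Hence
\begin{align*}
|\det D\Psi|&\ge2^{-d}e^{-t\tr B}|e^{tB}\Omega_k|\\
&\ge2^{-d}\eta^k\exp\Big(-\sum_{j=0}^k\int_{s_j}^{s_{j+1}}\ell(e^{sB}W_j)\,ds\Big)
\ge c\,\exp(-\ell_\theta-d\|B\|\delta t).
\end{align*}
The components of $\Psi$ are polynomials of degree at most $d+1$ in $v$, $y$, $s_j$,
$e^{-s_j\Re\beta_i}$, $\cos(s_j\Im\beta_i)$ and $\sin(s_j\Im\beta_i)$. We cut
$\prod_j[n_j,n_j+1]$ into a bounded number of small cubes and translate each of them to
the origin, which only changes the coefficients. Khovanskii's theorem shows that every
point has at most $C(B)$ preimages under $\Psi$. The area formula now gives
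\eqref{eq:Linf}.

\smallskip
Finally $\|u_\theta\|_{L^p}\le\|u_\theta\|_{L^1}^{1/p}\|u_\theta\|_{L^\infty}^{1/p'}$.
By \eqref{eq:balance} and \eqref{eq:Linf}, the right-hand side of \eqref{eq:sumtheta}
is at most $Ct^Ce^{(a'+d\|B\|\delta)t}$, and we conclude with \eqref{eq:delta}.
\end{proof}

\subsection{Lower bounds}
We return to general symbols.

\begin{lem}\label{lem:low}
Let $\NN(\psi)<\infty$. There is $c>0$ such that, for all $N\ge1$ and $\tau\in\R$, one
can find sequences $f_j$, $\varphi_j$ with $\|f_j\|_X\le1$,
$\|\varphi_j/m\|_{L^{p'}}\le1$ and the following properties. First,
$\langle\KK f_j,\varphi_j\rangle\to0$ for every compact operator $\KK$. Second, for all
$t\ge0$, the sequence $e^{-i\tau t}\langle S_\psi(t)f_j,\varphi_j\rangle$ has a real
limit, which is at least $c\,(1-t/N)_+\,e^{\omega(\psi)t}$.
\end{lem}

\begin{proof}
In the \emph{first case} $\omega(\psi)=\omega_\infty$, we set $V:=\{0\}$ and
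$\gamma:=r\beta$. In the \emph{second case} $\omega(\psi)>\omega_\infty$, we set
$\gamma:=0$ and let $V$ be a maximizer in \eqref{eq:omloc}. It exists by compactness
and upper semicontinuity.

Put $E:=V^\perp$, $P:=P_V^\perp$, $\tilde B:=PB|_E$ and $\ell:=\ell(V)=\tr\tilde B$.
Then $Pe^{-tB}=e^{-t\tilde B}P$. Every $y\in E\setminus\{0\}$ is uniquely written
$y=e^{u\tilde B}\vartheta$ with $u\in\R$, $|\vartheta|=1$, and
$dy=e^{\ell u}du\,\varsigma(d\vartheta)$, where $\varsigma$ has density
$\tilde B\vartheta\cdot\vartheta>0$ on the unit sphere. For a nonempty open subset $U$
of that sphere, let
$$
f:=e^{(-\ell/p-\gamma+i\tau)u}\,\one_{0\le u\le N,\ \vartheta\in U},\qquad
\varphi:=e^{(-\ell/p'+\gamma-i\tau)u}\,\one_{0\le u\le N,\ \vartheta\in U}.
$$
We compute $\|e^{\gamma u}f\|_{L^p}\|e^{-\gamma u}\varphi\|_{L^{p'}}=N\varsigma(U)$ and
$$
\int_Ef(y)\varphi(e^{-t\tilde B}y)\,dy=\varsigma(U)\,(N-t)_+\,e^{(\ell/p'-\gamma+i\tau)t}.
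$$
Fix a probability density $\phi\in C_c^\infty(V)$, with $\phi=1$ if $V=\{0\}$. For
$\eta>0$, $v\in V$ and $y\in E$, set
$$
f_\eta(v+y):=\phi(v)\,\eta^{-\dim E/p}f(y/\eta),\qquad
\varphi_\eta(v+y):=\eta^{-\dim E/p'}\varphi(y/\eta).
$$
Then
\begin{equation}\label{eq:pair}
\langle S_\psi(t)f_\eta,\varphi_\eta\rangle
=\E\int_Ef(y)\,\varphi\big(e^{-t\tilde B}y+PZ_t/\eta\big)\,dy .
\end{equation}

In the first case we let $\eta\to\infty$, so that the term $PZ_t/\eta$ disappears.
There is a unit vector $\vartheta_0$, in an invariant line or plane, such that
$|e^{uB}\vartheta_0|\approx e^{\beta u}$. We take for $U$ a neighbourhood of
$\vartheta_0$, so small that $|y|\approx e^{\beta u}$ on the support of $f$ with
constants independent of $N$. Then $m(\eta y)\approx\eta^re^{\gamma u}$ there for
$\eta\ge1$, and
\begin{equation}\label{eq:norms}
\|f_\eta\|_X\,\|\varphi_\eta/m\|_{L^{p'}}\le CN\varsigma(U).
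\end{equation}

In the second case we take for $U$ the whole sphere and let $\eta\to0$. Then
\eqref{eq:norms} holds for small $\eta$, because $1/m\in L^{p'}(V)$. The process $PL$
is a compound Poisson process of rate $\lambda:=\nu(\R^d\setminus V)$, plus a drift.
Replacing $b$ by $b-By_0$ conjugates $S_\psi$ by the translation $\tau_{y_0}$, so we
may assume that this drift vanishes. Then \eqref{eq:pair} converges to
$$
{\bf P}(PZ_t=0)\int_Ef(y)\varphi(e^{-t\tilde B}y)\,dy,\qquad\text{with }
{\bf P}(PZ_t=0)\ge e^{-\lambda t}.
$$

In both cases we normalize according to \eqref{eq:norms}, along a sequence $\eta_j$ so
lacunary that the $f_j$ have disjoint supports, and likewise the $\varphi_j$. A bounded
sequence with disjoint supports is weakly null in $L^q$ for $1<q\le\infty$. Hence
$\KK f_j\to0$ if $p>1$, and $\KK^*\varphi_j\to0$ if $p=1$.
\end{proof}

Letting $N\to\infty$ in Lemma~\ref{lem:low} gives \eqref{eq:esslow}.

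\subsection{Spectral analysis}
If $\NN(\psi)<\infty$, then $Z_t$ has moments of every order $q<r_*$, locally bounded
in $t$. For $P\in\PP_a$,
\begin{equation}\label{eq:dual}
\langle S_\psi(t)f,P\rangle=\big\langle f,\ \E P(e^{-tB}\cdot+Z_t)\big\rangle .
\end{equation}
The space $\PP_a$ is stable under composition with $e^{-tB}$. It is also stable under
translations, since $\Re\beta_j>0$. Therefore $S_\psi(t)X_a\subset X_a$.

\begin{prop}\label{prop:pert}
Let $\psi_n\to\psi$ with $\NN(\psi_n)$ bounded, and let $a>\omega(\psi)$. There are
$n_0$ and $C$ such that
$$
\|S_{\psi_n}(t)f\|_X\le Ce^{at}\|f\|_X,\qquad\forall\,n\ge n_0,\ f\in X_a,\ t\ge0 .
$$
\end{prop}

\begin{proof}
By \eqref{eq:omR} we can choose $R$ with $\omega(\psi^R)<a$. By Lemma~\ref{lem:trunc}
it is enough to treat $\psi_n^R\to\psi^R$. We thus assume that all jumps are bounded by
$R$, and we fix $a'\in(\omega(\psi),a)$. In the three steps below $t\ge1$ is an integer,
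and $C$ does not depend on $t$.

\smallskip\noindent{\sl Step 1. Essential spectrum.}
We have $\int m\,d(\rho_t-\sigma_t)\to0$ as $\chi$ increases to $1$. So by
Lemma~\ref{lem:sing} we can choose $\chi$, depending on $t$, such that
\begin{equation}\label{eq:rhot}
\|\rho_t*T(t)\one_K\|_X\le Ce^{a't}.
\end{equation}
We write
$$
S_\psi(t)f=g_t*(\one_KT(t)f)+g_t*(\one_{K^c}T(t)f)+\rho_t*T(t)f .
$$
The first operator is compact, as one sees by approximating $g_t$ in $L^1_r$ by test
functions. The second has norm at most $C\|g_t\|_{L^1_r}w(t)\le Ce^{a't}$, by
\eqref{eq:T} and Lemma~\ref{lem:trunc}. The third has norm at most $Ce^{a't}$, by
Lemma~\ref{lem:conv} and \eqref{eq:rhot}. Composing with a fixed projector onto $X_a$,
we conclude that the essential spectral radius of $S_\psi(1)|_{X_a}$ is at most
$e^{a'}$. Every spectral value of modulus at least $e^a$ is thus an eigenvalue.

\smallskip\noindent{\sl Step 2. There is no such eigenvalue.}
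Let $f\in X_a$ and $\xi\in\R^d$. Choose $q\in(0,r_*)$ with $-q\beta<a$. The Taylor
polynomial $P$ of $x\mapsto e^{i\xi\cdot x}$ of degree $\lfloor q\rfloor$ satisfies
$|e^{i\xi\cdot x}-P(x)|\le C_\xi|x|^q$, so that
$$
\hat f(e^{-tB^*}\xi)=\langle f,P(e^{-tB}\cdot)\rangle+O(\|e^{-tB}\|^q).
$$
Expand $P$ in the monomials $y^n$. Those in $\PP_a$ do not contribute, and the others
contribute $o(e^{at})$. Hence $\hat f(e^{-tB^*}\xi)=o(e^{at})$. If $S_\psi(1)f=\zeta f$
with $|\zeta|\ge e^a$, then \eqref{eq:S} gives
$|\hat f(\xi)|\le e^{-at}|\hat f(e^{-tB^*}\xi)|\to0$, and $f=0$. The spectral radius of
$S_\psi(1)|_{X_a}$ is therefore less than $e^a$, and
\begin{equation}\label{eq:limdecay}
\|S_\psi(t)|_{X_a}\|=o(e^{at}).
\end{equation}

\smallskip\noindent{\sl Step 3. Perturbation.}
Fix $t$, and split the kernel of $\psi_n$ as $g_t^n+\rho_t^n$ with the function $\chi$
of Step~1. By Lemma~\ref{lem:reg}, $\|(g_t^n-g_t)*T(t)\|\to0$, and
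$\rho_t^n\to\rho_t$ weakly. Let $\phi$ be continuous with
$\one_K\le\phi\le\one_{2K}$. The functions $\rho_t^n*T(t)\phi$ are equicontinuous,
converge pointwise and are bounded by $C_te^{-|x|}$. So they converge in $X$ to
$\rho_t*T(t)\phi$. This limit has norm at most $Ce^{a't}$, by \eqref{eq:rhot}, since
$2K$ is covered by finitely many translates of $K$ and $\|e^{-tB}\|\le1$.
Lemma~\ref{lem:conv}, applied to $\rho^n_t$ and to $\rho_t$, gives
$$
\limsup_n\|S_{\psi_n}(t)-S_\psi(t)\|\le Ce^{a't}.
$$
Together with \eqref{eq:limdecay}, this provides $t_0\ge1$ and $n_0$ such that
$\|S_{\psi_n}(t_0)|_{X_a}\|\le e^{at_0}$ for $n\ge n_0$. We conclude by iteration,
using Lemma~\ref{lem:trunc} on $[0,t_0]$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{theo:spec}]
Take $\psi_n\to\psi$ in $\overline\FF$ with $\omega(\psi_n)\to\omega^*$. For
$a>\omega(\psi)$, Proposition~\ref{prop:pert} and \eqref{eq:esslow} give
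$\omega(\psi_n)\le a$ for large $n$. Hence $\omega(\psi)=\omega^*$.

Let $a>\omega^*$, and choose $a'\in(\omega^*,a)$ with $\PP_{a'}=\PP_a$. Then
\begin{equation}\label{eq:unif}
\|S_\psi(t)|_{X_a}\|\le Ce^{a't},\qquad\forall\,\psi\in\overline\FF,\ t\ge0 .
\end{equation}
Otherwise the best constants would tend to infinity along a convergent sequence in
$\overline\FF$, which Proposition~\ref{prop:pert} forbids.

Fix a complement $X^\sharp$ of $X_a$, and let $\Pi^\sharp$ be the projector onto
$X^\sharp$ along $X_a$. The operators $\Pi^\sharp S_\psi(t)|_{X^\sharp}$ form a
semigroup $e^{tM}$, whose transpose is the map
$P\mapsto\E P(e^{-tB}\cdot+Z_t)$ of \eqref{eq:dual}. This map differs from
$P\mapsto P(e^{-tB}\cdot)$ by terms of lower degree. So the eigenvalues of $M$, with
multiplicities, are the $\lambda_n$ with $\Re\lambda_n\ge a$. For $0\le s\le1$ the
matrices $e^{sM}$ are bounded uniformly in $\psi$, and their spectrum does not depend
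on $\psi$. Their inverses are thus uniformly bounded too, and Schur triangularization
gives
$$
\|e^{-tM}\|\le C(1+t)^Ce^{-at},\qquad\forall\,\psi\in\overline\FF,\ t\ge0 .
$$
Set $J_t:=S_\psi(t)e^{-tM}:X^\sharp\to X$. Then $J_s-I$ takes values in $X_a$, and
$$
J_{t+s}-J_t=S_\psi(t)(J_s-I)e^{-tM}=O\big((1+t)^Ce^{(a'-a)t}\big),\qquad0\le s\le1,
$$
by \eqref{eq:unif}. So $J_t$ converges to a map $J$, bounded uniformly in $\psi$, with
$\Pi^\sharp J=I$ and $S_\psi(t)J=Je^{tM}$. The projector $\Pi_{\psi,a}:=J\Pi^\sharp$
has kernel $X_a$, commutes with $S_\psi$ and satisfies the announced bounds.

We have $\Lambda_\psi J=JM$. If $u$ is a generalized eigenvector for an eigenvalue $z$
with $\Re z\ge a$, then $e^{-zt}S_\psi(t)(I-\Pi_{\psi,a})u$ is a polynomial in $t$
which tends to $0$, so $u=\Pi_{\psi,a}u$. Finally, if $\Re z\ge a$ and $z$ is not one
of the $\lambda_n$, then $z-\Lambda_\psi$ is injective and has the bounded right inverse
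\begin{equation}\label{eq:res}
(z-\Lambda_\psi)^{-1}f=\int_0^\infty e^{-zt}S_\psi(t)(I-\Pi_{\psi,a})f\,dt
+J(z-M)^{-1}\Pi^\sharp f .
\end{equation}
The integral converges in $L^1$ and is bounded in $X$ by \eqref{eq:unif}.
\end{proof}

\begin{proof}[Proof of part (3) of Theorem~\ref{theo:spec}]
We have already proved \eqref{eq:esslow}. Let $z=a+i\tau$, where $a>\omega(\psi)$ is
not the real part of any $\lambda_n$. We test \eqref{eq:res}, written for
$\FF=\{\psi\}$, on the sequences of Lemma~\ref{lem:low}. The finite rank terms vanish
in the limit, and dominated convergence gives
$$
\|(z-\Lambda_\psi)^{-1}\|\ge c\int_0^Ne^{(\omega(\psi)-a)t}\Big(1-\frac tN\Big)dt
\xrightarrow[N\to\infty]{}\frac c{a-\omega(\psi)} .
$$
Letting $a\downarrow\omega(\psi)$, we obtain
$\omega(\psi)+i\tau\in\Sigma(\Lambda_\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Assume (ii). Then $\omega^*<0$, because this supremum is attained. For
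$\max\{-\beta,\omega^*\}<a<0$, the space $\PP_a$ consists of the constants. So
$\Pi_{\psi,a}f=G_\psi\langle f\rangle$ with $S_\psi(t)G_\psi=G_\psi$, and
\eqref{eq:main} is part (2) of Theorem~\ref{theo:spec}. The sign and the uniqueness of
$G_\psi$ follow by letting $t\to\infty$ in \eqref{eq:main}.

Assume (i). Taking $t=0$ bounds $\|G_\psi\|_X$, and then taking $t=1$ bounds
$\|S_\psi(1)\|$. Hence $\FF$ is bounded. By \eqref{eq:fatou}, the estimate on functions
of zero mass extends to $\overline\FF$, and \eqref{eq:esslow} gives $\omega^*\le a<0$.
If $\omega^*<-\beta$, there is an eigenvalue with real part $-\beta$. Its
eigenfunctions have zero mass, so $a\ge-\beta$. In all cases
$a\ge\max\{-\beta,\omega^*\}$.
\end{proof}

\section{The harmonic confinement in Sobolev spaces}\label{sec:harm}

From now on $B=I$, $r_*=r-d/p'>0$, $s\in\N$ and $Y:=W^{s,p}_r$. We set
$$
\Delta_\psi(t):=\sup\big\{\|S_\psi(t)f\|_Y;\ \|f\|_Y\le1,\ \langle f\rangle=0\big\}
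$$
and
$$
\Theta(t):=\begin{cases}e^{-\min(1,r_*)\,t}&\text{if }r_*\ne1,\\
(1+t)^{1/p'}e^{-t}&\text{if }r_*=1.\end{cases}
$$

\begin{theo}\label{theo:sob}
Let $\FF$ be bounded and let $\omega_s:=s+\sup_{\overline\FF}\oml$.

{\rm(1)} There are positive constants $c$ and $c_\psi$ such that
$$
\Delta_\psi(t)\ge c\,\Theta(t)+c_\psi\,e^{(s+\oml(\psi))t},\qquad
\forall\,\psi\in\overline\FF,\ t\ge0 .
$$

{\rm(2)} If $\omega_s<0$, the steady states $G_\psi$ are bounded in $Y$, and for every
$a>\omega_s$,
$$
\Delta_\psi(t)\le C_a\big(\Theta(t)+e^{at}\big),\qquad
\forall\,\psi\in\overline\FF,\ t\ge0 .
$$
In particular, $\Delta_\psi(t)\approx\Theta(t)$ uniformly in $\psi$ and $t$ when
$\omega_s<-\min(1,r_*)$.
\end{theo}

The proof combines Theorem~\ref{theo:spec} with the identities
\begin{equation}\label{eq:comm}
\partial^\gamma S_\psi(t)=e^{|\gamma|t}S_\psi(t)\partial^\gamma,\qquad
S_\psi(t)\tau_h=\tau_{e^{-t}h}S_\psi(t).
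\end{equation}
We fix a smooth even probability density $\phi$ supported in $K$.

\begin{proof}[Proof of part (1)]
By \eqref{eq:numom}, $\Re\psi(\xi)\le C|\xi|^q$ on $K$ for some $q>0$. Hence
$|\hat\mu_t(e_1)|\ge c$, uniformly in $\psi$ and $t$. If $f\in X$ is odd, then $\phi*f$
has zero mass and $\|\phi*f\|_Y\le C\|f\|_X$. Since $\hat\phi\ge\cos1$ on $K$,
evaluating the Fourier transform at $e_1$ gives
$$
\|S_\psi(t)(\phi*f)\|_{L^1}\ge c\,\Big|\int f(x)\sin(e^{-t}x_1)\,dx\Big| .
$$
Therefore $\Delta_\psi(t)\ge c\|\sin(e^{-t}x_1)/m\|_{L^{p'}}\ge c\,\Theta(t)$, where the
last bound comes from the region $|x|\le e^t$.

Assume next that $\oml(\psi)>-\infty$. We use the construction of the second case of
Lemma~\ref{lem:low}, with $V$ a maximizer in \eqref{eq:omloc}, but we now take for $f$
a nonzero real function in $C_c^\infty(E)$ with zero mean. Let $\partial$ be a
derivative along $E$. For $\eta\le1$ the functions $\eta^sf_\eta$ are bounded in $Y$,
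and $\partial^sS_\psi(t)(\eta^sf_\eta)=e^{st}S_\psi(t)(\partial^sf)_\eta$. We take
$\varphi(y):=e^{t\ell/p'}(\partial^sf)(e^ty)$, whose $L^{p'}$ norm does not depend on
$t$ because $\ell=\dim E$. Letting $\eta\to0$ in \eqref{eq:pair}, we obtain
$\Delta_\psi(t)\ge c\,e^{(s+\ell/p'-\lambda)t}\int|\partial^sf|^2$.
\end{proof}

\begin{proof}[Proof of part (2)]
Decreasing $a$ if necessary, we assume $a<0$ and $a\ne-r_*$, and we set
$\kappa:=\min(1,-a)$. The operator $\pi_t*$ of Lemma~\ref{lem:trunc} commutes with
derivatives, so it is uniformly bounded on $Y$. To estimate $\Delta_\psi$ we may thus
replace $\overline\FF$ by the compact family $\{\psi^R;\ \psi\in\overline\FF\}$. For
$R$ large we still have $\omega_s<a$, by \eqref{eq:omR}. We drop the index $\psi$, and
all constants are uniform.

\smallskip\noindent{\sl Step 1. Decay with a large weight.}
Fix $r'>r+d+s+1$ and let $Y':=W^{s,p}_{r'}$. As the jumps are bounded,
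Theorem~\ref{theo:spec} applies in $L^p_{r'}$, and there $\omega^*<-s-\kappa$. Let
$g\in Y'$ have zero mass, let $|\gamma|\le s$ and $a_\gamma:=-|\gamma|-\kappa$. The
function $\partial^\gamma g$ annihilates the polynomials of degree at most $|\gamma|$,
and the elements of $\PP_{a_\gamma}$ have degree at most $|\gamma|+\kappa$. So
\eqref{eq:dual} gives
$S(t)\partial^\gamma g-e^{a_\gamma t}\partial^\gamma g\in\ker\Pi_{a_\gamma}$, that is,
$$
S(t)\Pi_{a_\gamma}\partial^\gamma g=e^{a_\gamma t}\,\Pi_{a_\gamma}\partial^\gamma g .
$$
Theorem~\ref{theo:spec} and \eqref{eq:comm} now yield
$\|S(t)g\|_{Y'}\le Ce^{-\kappa t}\|g\|_{Y'}$. Consequently the series
\begin{equation}\label{eq:G}
G=\phi+\sum_{j\ge0}S(j)\big(S(1)\phi-\phi\big)
\end{equation}
is bounded in $Y'$, and
\begin{equation}\label{eq:base}
\|S(t)g-G\langle g\rangle\|_{Y'}\le Ce^{-\kappa t}\|g\|_{Y'},\qquad\forall\,g\in Y'.
\end{equation}
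For $0<|h|\le1$, we apply \eqref{eq:base} to $\phi$ and to $\tau_{h/|h|}\phi$, with
$e^{-t}=|h|$. By \eqref{eq:comm} this gives
\begin{equation}\label{eq:holder}
\|\tau_hG-G\|_{Y'}\le C|h|^\kappa .
\end{equation}

\smallskip\noindent{\sl Step 2. Enlargement of the space.}
Let $f\in Y$ have zero mass. Using a smooth periodic partition of unity, we write
$f=\sum_{n\in\Z^d}\tau_nf_n$, where the $f_n$ are supported in a fixed ball and the
numbers $c_n:=\|f_n\|_{Y'}$ satisfy
$\|(\langle n\rangle^rc_n)\|_{\ell^p}\le C\|f\|_Y$. Since
$\sum\langle f_n\rangle=0$, we have $S(t)f=T_1+T_2$ with
\begin{align*}
T_1&:=\sum_{|n|\le e^t}\big(\tau_{e^{-t}n}S(t)f_n-G\langle f_n\rangle\big)
-\sum_{|n|>e^t}G\langle f_n\rangle,\\
T_2&:=\sum_{|n|>e^t}\tau_{e^{-t}n}S(t)f_n .
\end{align*}
We use \eqref{eq:base}, \eqref{eq:holder} and H\"older's inequality, and we group the
terms with $\langle n\rangle\approx e^j$. This gives
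$$
\|T_1\|_Y\le C\sum_nc_n\min(1,e^{-t}\langle n\rangle)^\kappa
\le C\|f\|_Y\,\big\|\big(e^{-r_*j}\min(1,e^{j-t})^\kappa\big)_{j\ge0}\big\|_{\ell^{p'}} .
$$
The last norm is at most $C\,\Theta(t)$ if $\kappa=1$. Otherwise $\kappa=-a\neq r_*$,
and it is at most $Ce^{-\min(\kappa,r_*)t}\le C(\Theta(t)+e^{at})$.

In $T_2$ we group the indices $n$ according to the cube $j+[0,1)^d$, $j\in\Z^d$, which
contains $e^{-t}n$. Each group has at most $Ce^{dt}$ elements, and they satisfy
$\langle n\rangle\approx e^t\langle j\rangle$. Since $S(t)$ is uniformly bounded on
$Y'$, H\"older's inequality gives $T_2=\sum_j\tau_jg_j$ with
$$
\big\|(\langle j\rangle^r\|g_j\|_{Y'})_j\big\|_{\ell^p}\le Ce^{dt/p'-rt}\|f\|_Y .
$$
The contribution of the cube $i+[0,1)^d$ to $\|T_2\|_Y$ is at most
$$
C\sum_j\langle i-j\rangle^{r-r'}\langle j\rangle^r\|g_j\|_{Y'} .
$$
As $r'-r>d$, Young's inequality on $\Z^d$ gives
$\|T_2\|_Y\le Ce^{-r_*t}\|f\|_Y\le C\,\Theta(t)\|f\|_Y$.

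This proves the bound on $\Delta_\psi$, for the truncated family and hence for the
original one. The bound on $G_\psi$ in $Y$ then follows from the series \eqref{eq:G},
written for the original symbol.
\end{proof}

\section{Back to the discrete, fractional and classical equations}\label{sec:models}

We keep the setting of Section~\ref{sec:harm}, and we consider the three regimes of
\cite{MT}, with $\eps\in[0,\eps_0]$.

\smallskip\noindent{\sl (a) From discrete to classical.}
Let $k$ be any probability measure with mean $0$, covariance $2I$ and a finite moment of
order $r$, and let $k_\eps$ be its image under $z\mapsto\eps z$. We take $\eps_0>0$,
$\DD_\eps f=\eps^{-2}(k_\eps*f-f)$ and $\DD_0=\Delta$, and we put
$$
\Omega:=s+\max_{V\ne\R^d}\Big\{\frac{\codim V}{p'}-\frac{k(\R^d\setminus V)}{\eps_0^2}\Big\}.
$$

\noindent{\sl (b) From fractional to classical.}
We take $\eps_0\in(0,2)$, $\DD_\eps=-(-\Delta)^{1-\eps/2}$ and $r_*<2-\eps_0$, and we
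put $\Omega:=-\infty$.

\smallskip\noindent{\sl (c) From discrete to fractional.}
Let $\alpha\in(0,2)$, $r_*<\alpha$ and $\eps_0\in(0,1]$. We take $b=0$, $Q=0$ and the
L\'evy densities $\nu_0=|z|^{-d-\alpha}$ and
$\nu_\eps=\max(|z|,\eps)^{-d-\alpha}\one_{|z|\le1/\eps}$, and we put
$$
\Omega:=s+d/p'-\|\nu_{\eps_0}\|_{L^1}.
$$

\begin{theo}\label{theo:models}
Let $1\le p\le\infty$, $s\in\N$ and $r>d/p'$. In each of the three regimes, an estimate
$$
\|S_\eps(t)f-G_\eps\langle f\rangle\|_{W^{s,p}_r}
\le Ce^{at}\|f-G_\eps\langle f\rangle\|_{W^{s,p}_r},\qquad
\forall\,\eps\in[0,\eps_0],\ t\ge0,
$$
with $a<0$ and steady states $G_\eps\in W^{s,p}_r$ of unit mass, holds if and only if
$\Omega<0$. The infimum of the admissible $a$ is then $\max\{-1,\ d/p'-r,\ \Omega\}$.

If $\Omega<-\min(1,r_*)$, the best factor in place of $Ce^{at}$ is comparable to
$\Theta(t)$, uniformly in $\eps$ and $t$. This is always the case in {\rm(b)}, and it is
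the case for small $\eps_0$ in {\rm(a)} and {\rm(c)}.
\end{theo}

\begin{proof}
In each regime $\eps\mapsto\psi_\eps$ is continuous on $[0,\eps_0]$, so the family is
closed. By Theorem~\ref{theo:sob}, it remains to check that it is bounded and that
$\omega_s=\Omega$.

In (a), for $\eps>0$, we have $\nu_\eps=\eps^{-2}k_\eps$ away from the origin,
$\int|z|^2d\nu_\eps=2d$ and $|b_\eps|=|\int_{|z|>1}z\,d\nu_\eps|\le2d$. With
$q:=\max(2,r)$, we also have
$\int_{|z|>1}|z|^rd\nu_\eps\le\eps_0^{q-2}\int|z|^qdk$. The family is thus bounded.
Since $\oml(\psi_0)=-\infty$ and $\oml(\psi_\eps)$ increases with $\eps$, we get
$\omega_s=\Omega$. The function $V\mapsto k(\R^d\setminus V)$ is positive and lower
semicontinuous on the compact set of proper subspaces, so $\Omega\to-\infty$ as
$\eps_0\to0$.

In (b), $\nu_\eps\le C\eps|z|^{-d-2+\eps}$, and in (c),
$\nu_\eps\le|z|^{-d-\alpha}$. These families are bounded, because
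$|z|^{-d-\alpha}\one_{|z|>1}\in X$ when $r_*<\alpha$ (in (b) we take
$\alpha=2-\eps_0$). Proper subspaces are $\nu_\eps$-negligible. Hence $\oml=-\infty$ in
(b), while in (c) $\oml(\psi_\eps)=d/p'-\|\nu_\eps\|_{L^1}$, which decreases to
$-\infty$ as $\eps\downarrow0$.
\end{proof}

For $p<\infty$ the upper bounds on $r$ in (b) and (c) cannot be relaxed. Beyond them
the family contains a fractional Laplacian with $\NN=\infty$, and by
Theorem~\ref{theo:spec} its semigroup does not act on $L^p_r$. For $p=1$, the range in
(c) is $0<r<\alpha$, to be compared with $0<r<\alpha/2$ in \cite{MT}. Finally, \cite{MT}
normalizes the operator in (b) with a different positive factor, continuous in $\eps$,
and the proof above applies to that choice without change.

\end{document}
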